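\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Growth and stability of Kronecker coefficients\\ are in NP and coNP}
\author{Claude}
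\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stretched Kronecker coefficient $g(n\lambda_A,n\lambda_B,n\lambda_C)$ is a quasi-polynomial in $n$.
We prove that its degree has certificates of polynomial size that can be checked in deterministic polynomial time.
The partitions are given in binary and may have any number of rows.
When the degree is zero, the entire quasi-polynomial can be certified.
Consequently, recognizing Stembridge's stable triples is in $\NP\cap\coNP$, and so is deciding whether given marginal spectra determine a tripartite pure state up to local unitaries.
The results hold for semi-invariants of products of general linear groups.
The main estimate shows that a representation with stable vectors always has one that solves the moment map equation and whose condition number is only singly exponential.
\end{abstract}

\section{Introduction and summary of results}

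The Kronecker coefficients are the tensor product multiplicities of the symmetric groups.
Individual coefficients are hard to understand: it is $\NP$-hard even to tell whether one is positive~\cite{IMW}.
Their behavior along rays is more regular, because it is governed by the geometry of a symplectic quotient~\cite{MS,BV,Paradan}.
This behavior underlies Stembridge's generalization of Murnaghan's stability theorem~\cite{Stembridge,SS}.
It also measures how much of a quantum state is left undetermined by its one-body marginals~\cite{MOS,SWK}.

We study the complexity of determining this behavior, beginning with the Kronecker case.
Let $\lambda=(\lambda_A,\lambda_B,\lambda_C)$ be a triple of partitions of the same integer.
The function $n\mapsto g(n\lambda)$ is a quasi-polynomial~\cite{MS}.
Write $d(\lambda)$ for its degree, with $d(\lambda)=-1$ if it vanishes for all $n\ge1$.
Following Stembridge, call $\lambda$ a \emph{stable triple} if $g(\lambda)>0$ and the sequence $g(\kappa+n\lambda)$ is eventually constant for every triple $\kappa$.
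By results of Stembridge~\cite{Stembridge} and Sam and Snowden~\cite{SS},
\begin{equation}\label{eq:stable}
\lambda\text{ is a stable triple}\quad\Longleftrightarrow\quad g(n\lambda)=1\text{ for all }n\ge1.
\end{equation}
Let \textsc{KronDegree} be the problem of deciding, given $\lambda$ and an integer $d$, whether $d(\lambda)=d$.
Let \textsc{KronStable} be the problem of deciding whether $\lambda$ is a stable triple.
In both problems the row lengths are written in binary and the number of rows is unrestricted.

\begin{thm}\label{thm:kron}
\textsc{KronDegree} and \textsc{KronStable} belong to $\NP\cap\coNP$.
\end{thm}

For the general statement, let $G$ be a product of complex general linear groups and $V$ a rational representation.
We assume that some central one-parameter subgroup of $G$ acts on $V$ with positive weights.
A polynomial $f\in\CC[V]$ is a \emph{semi-invariant of weight} $\chi$ if $f(gv)=\chi(g)f(v)$.
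Fix a character $\theta$, and let $R_n$ be the space of semi-invariants of weight $n\theta$.
Then $R=\bigoplus_{n\ge0}R_n$ is a finitely generated graded domain with $R_0=\CC$.
Put
\[
h(n)=\dim R_n,\qquad d(G,V,\theta)=\dim R-1,
\]
so that $h$ is eventually a quasi-polynomial of degree $d(G,V,\theta)$.
The weights of nonzero semi-invariants span a rational polyhedral cone $\Sigma$, and $\theta\in\Sigma$ exactly when $d(G,V,\theta)\ge0$.
The encoding of $(G,V,\theta)$ is specified in Section~\ref{sec:input}.

\begin{thm}\label{thm:main}
There is a deterministic polynomial-time verifier that accepts some certificate of polynomial size for every instance $(G,V,\theta)$.
Whenever it accepts, it correctly outputs
\begin{enumerate}
\item[(a)] the degree $d=d(G,V,\theta)$;
\item[(b)] if $d\ge0$, the linear span of the smallest face of $\Sigma$ containing $\theta$;
\item[(c)] if $d=0$, an integer $p\ge1$ such that $h(n)=1$ when $p$ divides $n$, and $h(n)=0$ otherwise.
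\end{enumerate}
\end{thm}

The same certificate serves for positive and negative answers.
Hence any polynomial-time question about these outputs is in $\NP\cap\coNP$.

There are two difficulties.
A lower bound on $d$ requires a proof that stable vectors exist, in the sense of geometric invariant theory.
An approximate solution of the moment map equation proves this only if its error is small compared with its conditioning, and general bounds from real algebraic geometry allow doubly exponential condition numbers.
We show that a singly exponential one can always be achieved (Proposition~\ref{prp:condition}).
The second difficulty is that $p$ depends on the component group of a stabilizer, which tangent spaces do not detect.
We recover $p$ from orders of vanishing along hypersurfaces, each of which can be certified by a one-parameter subgroup (Lemmas~\ref{lem:order} and~\ref{lem:walls}).

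\subsection{Discussion of results}

The closest earlier result is due to B\"urgisser, Christandl, Mulmuley and Walter~\cite{BCMW}.
They placed membership in moment polytopes in $\NP\cap\coNP$, which distinguishes $d(\lambda)=-1$ from $d(\lambda)\ge0$.
We use their method of certifying membership by a rounded vector and a separation bound.
We also use the tangent space test for dominance, which appears there and goes back to~\cite{Belkale1,Ressayre,VW}.

Stembridge raised the problem of locating all stable triples.
Large families were constructed by Vallejo, Manivel and Pelletier~\cite{Vallejo,Manivel,Pelletier}, and Paradan~\cite{Paradan} described stability in terms of a stabilizer and its slice representation.
Sam and Snowden~\cite{SS} observed that stability is decidable by computing a ring of invariants, without giving a complexity bound.
Baldoni and Vergne~\cite{BV} related the degree to the faces of the moment cone.
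Their description starts from the inequalities of the cone and excludes the boundary of the Weyl chamber.
Theorem~\ref{thm:kron} covers all triples, including those with repeated rows.
To our knowledge, neither of its problems was known to lie in $\NP$ or in $\coNP$.

The theorem shows that the infinitely many conditions in~\eqref{eq:stable} cannot together be $\NP$-hard unless $\NP=\coNP$.
For Littlewood--Richardson coefficients the condition for $n=1$ implies all the others~\cite{KTW}.
This fails here, since $\lambda=((2,1),(2,1),(2,1))$ has $g(\lambda)=1$ and $g(2\lambda)=2$.

The degree also has a physical meaning.
Consider the unit vectors in $(\CC^m)^{\otimes3}$ whose marginal spectra are the normalized partitions $\lambda_A,\lambda_B,\lambda_C$.
Modulo local unitaries they form a connected space of real dimension $2d(\lambda)$, which is a single point exactly when $d(\lambda)=0$~\cite{BV,Paradan}.
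So for rational spectra it is in $\NP\cap\coNP$ to decide whether the spectra determine the state, and the number of remaining parameters can be certified.
For systems of qubits this number is known explicitly~\cite{MOS,SWK}.

Theorem~\ref{thm:main} also applies to semi-invariants of acyclic quivers and to plethysm coefficients with a fixed inner partition.
It concerns verification only: we do not give a polynomial-time procedure for finding the certificates.

\subsection{Organization of the paper}

Section~\ref{sec:kron} derives Theorem~\ref{thm:kron} from Theorem~\ref{thm:main} and illustrates the certificates on three qubits.
Section~\ref{sec:general} proves Theorem~\ref{thm:main}.

\subsection{Notation and conventions}

We regard $G$ as a group of block diagonal $r\times r$ matrices, with Lie algebra $\fg$, unitary subgroup $K$ and diagonal torus $T$.
Characters and one-parameter subgroups of $T$ are identified with vectors in $\ZZ^r$, and vectors in $\RR^r$ with diagonal matrices.
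A character of $G$ is thus a central matrix.
Matrices carry the Frobenius norm.

For $y\in\ZZ^r$, we write $V_{y\ge0}$ for the sum of the weight spaces $V_\omega$ with $\ip\omega y\ge0$.
The spaces $V_{y<0}$, $\fg_{y<0}$, and so on, are defined in the same way, and $V^y=V_{y=0}$.
The centralizer $L_y$ of $y$ is again a product of general linear groups, and $P_y$ is the parabolic subgroup with Lie algebra $\fg_{y\ge0}$.
Since $G=KP_y$, the set $G\cdot V_{y\ge0}=K\cdot V_{y\ge0}$ is a closed subvariety.
An object is \emph{short} if its bit length is polynomial in the size of the instance.

\section{The Kronecker coefficients}\label{sec:kron}

\subsection{From highest weights to characters}

Let $m$ bound the heights of the three partitions, and let $V_0=(\CC^m)^{\otimes3}$.
Then $g(\lambda)$ is the multiplicity of $\bigotimes_{X=A,B,C}S_{\lambda_X}(\CC^m)^*$ in $\CC[V_0]$, where $S_\kappa$ is a Schur functor.
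We convert this multiplicity into a space of semi-invariants by attaching three arms, as Derksen and Weyman did for Littlewood--Richardson coefficients~\cite{DW}.
Set
\[
G=\prod_{X}\prod_{i=1}^m\GL(i),\qquad
V=V_0\oplus\bigoplus_{X}\bigoplus_{i=1}^{m-1}\Hom(\CC^{i+1},\CC^i),
\]
where the three factors $\GL(m)$ act on $V_0$.
Let $\theta$ be $\det^{\lambda_{X,i}-\lambda_{X,i+1}}$ on the factor $(X,i)$, with $\lambda_{X,m+1}=0$.
Scaling each $\CC^i$ by $t^{m+1-i}$ is a central one-parameter subgroup with positive weights on $V$.

\begin{lem}\label{lem:arms}
For this instance, $h(n)=g(n\lambda)$ for all $n$.
\end{lem}
\begin{proof}
Fix an arm $X$.
By Cauchy's formula, the coordinate ring of $\Hom(\CC^{i+1},\CC^i)$ is the sum of $S_{\kappa^i}(\CC^{i+1})\otimes S_{\kappa^i}(\CC^i)^*$ over partitions $\kappa^i$ with at most $i$ rows.
Let $\kappa^0$ be empty, and let $\kappa^m$ index the constituent $S_{\kappa^m}(\CC^m)^*$ taken from $\CC[V_0]$.
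The factor $\GL(i)$ acts on $S_{\kappa^{i-1}}(\CC^i)\otimes S_{\kappa^i}(\CC^i)^*$.
This contains $\det^{-a}$ once if $\kappa^i=\kappa^{i-1}+(a,\dots,a)$ in $\ZZ^i$, and does not contain it otherwise.
For the weight $n\theta$ these conditions determine every $\kappa^i$, and they give $\kappa^m=n\lambda_X$.
\end{proof}

The instance can be written down in polynomial time.
By~\eqref{eq:stable}, $\lambda$ is a stable triple exactly when $d=0$ and $p=1$.
Theorem~\ref{thm:kron} therefore follows from Theorem~\ref{thm:main}.
For plethysm with a fixed inner partition $\beta$, one attaches two arms to $V_0=S_\beta(\CC^m)\otimes\CC^m$.

\subsection{An example}

Let $\lambda=((1,1),(1,1),(1,1))$.
Here the arms are unnecessary, and we may take $G=\GL(2)^3$, $V=(\CC^2)^{\otimes3}$ and $\theta=(1,1;1,1;1,1)$.

The degree is certified by $y=(1,-1;1,-1;-2,2)$ and $z=e_{111}+e_{222}$.
Since $\fg z=V$, the degree is unchanged on passing to the plane $V^y$ spanned by $e_{111}$ and $e_{222}$ (Lemma~\ref{lem:restrict}).
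The group $L_y=T$ acts on this plane through a two-dimensional torus, for which $z$ is stable.
Hence $d=2-2=0$.

The period is certified by $y'=(1,0;1,0;-1,-2)$ and its fixed vector $w=e_{112}+e_{121}+e_{211}$.
The three lowering operators send $w$ to independent vectors in $V_{y'<0}$.
A complement is spanned by $e_{222}$, of weight $-2$, and $w+e_{222}$ is semistable.
As $\ip\theta{y'}=-1$, a nonzero semi-invariant of weight $n\theta$ vanishes to order $n/2$ on $G\cdot V_{y'\ge0}$ (Lemma~\ref{lem:order}).
It has no other zeros, because the face containing $\theta$ is one-dimensional (Lemma~\ref{lem:factors}).
Thus $p=2$, and we recover the stability of $((2,2),(2,2),(2,2))$ from~\cite{Stembridge}.

\section{The general problem}\label{sec:general}

\subsection{Specification of the problem instance}\label{sec:input}

The block sizes of $G$ are given in unary, and $\theta$ in binary.
The representation $V=\CC^N$ is given in a basis of weight vectors.
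Its matrix entries are listed as rational polynomials in the entries of $g$ and the inverse determinants of the blocks, with exponents in unary.
The input also contains the rational Gram matrix of a $K$-invariant inner product on $V$, and a central $\zeta\in\ZZ^r$ with $\ip\omega\zeta\ge1$ for every weight $\omega$.
The weights and the action of $\fg$ can then be computed in polynomial time.

Let $A\ge2$ be the least integer bounding the absolute values of the entries of $\theta$, $\zeta$ and the weights.
We will measure separations in terms of the short number
\[
\gamma=(rA)^{-r}.
\]

\subsection{Semistable and stable vectors}

A vector $v$ is \emph{semistable} if some element of $R_n$ with $n\ge1$ is nonzero at $v$, and \emph{unstable} otherwise.
Let $S\subseteq T$ be a central subtorus of $G$ that acts trivially on $V$ and lies in the kernel of $\theta$.
Let $\fs\subseteq\RR^r$ be the span of its one-parameter subgroups.
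A semistable vector is \emph{stable} (modulo $S$) if its orbit is closed in the semistable locus and has dimension $\dim G/S$.
If a stable vector exists, then
\begin{equation}\label{eq:dim}
d(G,V,\theta)=\dim V-\dim G/S.
\end{equation}
The moment map assigns to $v$ the Hermitian matrix $\mu(v)\in\fg$ with $\tr(\mu(v)X)=\ip v{Xv}$ for all Hermitian $X\in\fg$.
We use the following published results.

\begin{enumerate}
\item[(F1)] \emph{The Hilbert--Mumford criterion}~\cite[\S2]{King}.
The vector $v$ is semistable if and only if $\ip\theta y\ge0$ for all $u\in K$ and $y\in\ZZ^r$ with $uv\in V_{y\ge0}$.
It is stable if and only if, in addition, the inequality is strict whenever $y\notin\fs$.
This does not require the existence of $\zeta$.

\item[(F2)] \emph{The Kempf--Ness theorem}~\cite[\S6]{King}.
The orbit closure of a semistable vector meets $\mu^{-1}(\theta)$.

\item[(F3)] \emph{Luna's finiteness theorem}~\cite{Luna}.
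If $H\subseteq G$ is reductive and $U$ is a representation of $G$, then $\CC[U^H]^{N_G(H)}$ is a finite module over $\CC[U]^G$.

\item[(F4)] \emph{The stratification of the unstable locus} (\cite{Hesselink,Kirwan}; see \cite{Hoskins} and \cite[\S2.1]{HL} for the version with a character).
The unstable locus is a finite disjoint union of locally closed strata.
Each stratum has the form $G\cdot Y$, where $Y$ is an open $P_y$-invariant subset of some $V_{y\ge0}$ that meets $V^y$, and $G\times_{P_y}Y\to G\cdot Y$ is an isomorphism.
The function
\[
M_\theta(v)=\sup\bigl\{-\ip\theta y/\nm y:\ u\in K,\ 0\ne y\in\ZZ^r,\ uv\in V_{y\ge0}\bigr\}
\]
is constant and positive on each stratum.
\end{enumerate}

The next two lemmas are separation bounds of the kind used in~\cite{BCMW,BFGOWW}.

\begin{lem}\label{lem:cramer}
Let $\Omega\subseteq\ZZ^r$ be a set of vectors with entries of absolute value at most $A$.
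\begin{enumerate}
\item[(a)] The cone $\{x:\ip\omega x\ge0\text{ for all }\omega\in\Omega\}$ is generated by integer vectors of norm at most $1/\gamma$.
\item[(b)] For every $y\in\RR^r$, some integer vector of norm at most $r/\gamma$ has the same signs as $y$ on $\Omega$.
\item[(c)] If $x$ is a unit vector in the span of $\Omega$, then $|\ip\omega x|\ge\gamma$ for some $\omega\in\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), intersect the cone with each orthant.
Every extreme ray of such a piece is cut out by $r-1$ independent equations with entries bounded by $A$.
Cramer's rule and Hadamard's inequality give the bound.

For (b), apply (a) to the closure of the set of vectors having the signs of $y$.
Choose generators that form a basis of its span, and add them.

For (c), let the rows of $B$ be a basis of the span chosen from $\Omega$.
Then $\det BB^T\ge1$, and each singular value of $B$ is at most $rA$.
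Hence $\nm{Bx}\ge(rA)^{1-r}\ge\sqrt r\,\gamma$.
\end{proof}

\begin{lem}\label{lem:margin}
\leavevmode
\begin{enumerate}
\item[(a)] If $\nm{\mu(v)-\theta}<\gamma$, then $v$ is semistable.
\item[(b)] If $v$ is stable and $uv\in V_{y\ge0}$ with $u\in K$, then $\ip\theta y\ge\gamma\dist(y,\fs)$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $u$, let $y_1,y_2,\dots$ be the generators that Lemma~\ref{lem:cramer}(a) provides for the set of weights occurring in $uv$.

If $v$ is unstable, then by (F1) some $u$ and $j$ satisfy $\ip\theta{y_j}\le-1$.
Since $\tr(\mu(uv)y_j)\ge0$, we get $\nm{\mu(v)-\theta}=\nm{\mu(uv)-\theta}\ge1/\nm{y_j}\ge\gamma$.

If $v$ is stable, then each $y_j$ either lies in $\fs$ or satisfies $\ip\theta{y_j}\ge1\ge\gamma\nm{y_j}$.
Writing $y$ as a nonnegative combination of the $y_j$ proves (b).
\end{proof}

\subsection{The degree is in NP and coNP}\label{sec:degree}

The certificate passes to a subproblem to which~\eqref{eq:dim} applies.
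The following notion is the linear form of Ressayre's dominant pairs~\cite{Ressayre}.

\begin{dfn}
A vector $y\in\ZZ^r$ is \emph{covering} if $G\cdot V_{y\ge0}=V$.
\end{dfn}

The set $G\cdot V_{y\ge0}$ is closed.
So, by generic smoothness and equivariance, $y$ is covering if and only if some $v\in V_{y\ge0}$ satisfies
\begin{equation}\label{eq:cover}
\fg v+V_{y\ge0}=V.
\end{equation}
This is the nonvanishing of a minor of degree at most $N$ in $v$.
If it holds for some $v$, it therefore holds for one with coordinates in $\{0,\dots,N\}$.

Let $\fs_y\subseteq\RR^r$ be the orthogonal complement of the set of all weights and roots that are orthogonal to $y$.
It contains $y$.
The corresponding torus $S_y$ is central in $L_y$ and acts trivially on $V^y$.
Let $\fm_y$ be the real space of Hermitian matrices in the Lie algebra of $L_y$ that are orthogonal to $\fs_y$.
Its dimension is $\dim L_y/S_y$.

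A certificate begins with $y\in\ZZ^r$ and an integer vector $v\in V_{y\ge0}$.
Unless $\ip\theta y<0$, it also contains a vector $z\in V^y$ with coordinates in $\QQ(i)$ and a rational number $\sigma>0$.
The verifier does the following.
\begin{enumerate}
\item Check~\eqref{eq:cover}. If it holds and $\ip\theta y<0$, output $d=-1$ and stop.
\item Check that $\theta$ is orthogonal to $\fs_y$.
\item Check that
\begin{equation}\label{eq:accept}
\nm{Xz}\ge\sigma\nm X\quad\text{for all }X\in\fm_y,
\qquad\text{and}\qquad
\nm{\mu(z)-\theta}<\frac{\sigma^2}{rA}.
\end{equation}
\item Output $d=\dim V^y-\dim\fm_y$, together with the span $\mathcal X_y$ of the characters of $G$ that are orthogonal to $\fs_y$.
\end{enumerate}
The first condition in~\eqref{eq:accept} says that a rational quadratic form is positive semidefinite.
Thus every step is exact linear algebra and takes polynomial time.
Note that $\mu(z)$ commutes with $y$ for $z\in V^y$, so it is also the moment map for $L_y$.

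We first show that the output is correct.

\begin{lem}\label{lem:restrict}
Let $y$ be covering.
Then $\ip\chi y\ge0$ for all $\chi\in\Sigma$.
If $\ip\theta y=0$, then $d(G,V,\theta)=d(L_y,V^y,\theta)$.
\end{lem}
\begin{proof}
A nonzero semi-invariant $f$ of weight $\chi$ is nonzero at some $v\in V_{y\ge0}$.
As $t\to0$, the vector $y(t)v$ tends to some $v_0\in V^y$, while $f(y(t)v)=t^{\ip\chi y}f(v)$.
Hence $\ip\chi y\ge0$, and in the case of equality $f(v_0)\ne0$.

Now let $\ip\theta y=0$, and let $R'$ be the ring attached to $(L_y,V^y,\theta)$.
We have just seen that restriction $R\to R'$ is injective.
Let $U=V\oplus\CC$, with $G$ acting on $\CC$ by $\theta^{-1}$, and let $H$ be the image of $y$.
Then $R=\CC[U]^G$ and $R'=\CC[U^H]^{L_y}$.
The group $L_y$ has finite index in $N_G(H)$, so $R'$ is finite over $R$ by (F3).
The two rings therefore have the same dimension.
\end{proof}

This justifies step~1.
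For step~4, by~\eqref{eq:dim} it remains to show that $z$ is stable for $L_y$ modulo $S_y$.
Suppose that $uz\in V_{y'\ge0}$, with $u\in K\cap L_y$ and $y'\notin\fs_y$.
Let $x\ne0$ be the component of $y'$ orthogonal to $\fs_y$, and put $X=u^{-1}xu\in\fm_y$.
The vector $z$ is a sum of eigenvectors of $X$ with eigenvalues in $[0,rA\nm X]$.
Consequently
\[
\ip z{Xz}\ge\frac{\nm{Xz}^2}{rA\nm X}\ge\frac{\sigma^2}{rA}\nm X,
\qquad
\ip\theta{y'}=\tr(\theta X)\ge\ip z{Xz}-\nm{\mu(z)-\theta}\,\nm X>0.
\]
So $z$ is stable by (F1), and the reported degree is correct.

\begin{lem}\label{lem:face}
If the verifier reaches step~4, then $\mathcal X_y$ is the span of the smallest face of $\Sigma$ containing $\theta$.
\end{lem}
\begin{proof}
A character $\chi$ lies in that span exactly when both $j\theta+\chi$ and $j\theta-\chi$ lie in $\Sigma$ for large $j$.

Suppose that $\chi$ is orthogonal to $\fs_y$.
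By Lemma~\ref{lem:margin}(b) and (F1), $z$ is semistable for $L_y$ with respect to $j\theta\pm\chi$ once $j\gamma\ge\nm\chi$.
Lemma~\ref{lem:restrict} then gives $j\theta\pm\chi\in\Sigma$.

Conversely, suppose that $j\theta\pm\chi\in\Sigma$, and let $y'\in\fs_y\cap\ZZ^r$.
For large $l$, the vector $ly+y'$ has the same signs on the weights as $y$, so it is covering.
It is orthogonal to $\theta$, and hence to $\chi$ by Lemma~\ref{lem:restrict}.
Since this holds for all large $l$, we get $\ip\chi{y'}=0$.
\end{proof}

We now show that a short certificate always exists, starting with the choice of $y$.

\begin{lem}\label{lem:choose}
If $d(G,V,\theta)=-1$, there is a short covering $y$ with $\ip\theta y<0$.
Otherwise there is a short covering $y$ such that $\theta$ is orthogonal to $\fs_y$ and $V^y$ contains a vector that is stable for $L_y$ modulo $S_y$.
\end{lem}
\begin{proof}
The required properties depend only on the signs of $y$ on the weights, the roots and $\theta$.
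By Lemma~\ref{lem:cramer}(b) we may therefore ignore its size.

If every vector is unstable, then (F1) covers $V$ by the sets $G\cdot V_{y\ge0}$ with $\ip\theta y<0$.
There are finitely many such sets and they are closed, so one of them is $V$.

Now let $\theta\in\Sigma$.
Among the covering vectors orthogonal to $\theta$, which include $0$, choose $y$ with $\dim\fs_y$ maximal.
Suppose that $y'$ is covering for the action of $L_y$ on $V^y$, and put $y''=ly+y'$ with $l$ large.
Then
\[
V_{y''\ge0}=V_{y>0}\oplus(V^y)_{y'\ge0},
\qquad\text{so}\qquad
L_y\cdot V_{y''\ge0}=V_{y\ge0}.
\]
Thus $y''$ is covering, and $\ip\theta{y'}=\ip\theta{y''}\ge0$ by Lemma~\ref{lem:restrict}.
Applying this to $\pm y'$ for $y'\in\fs_y\cap\ZZ^r$ shows that $\theta$ is orthogonal to $\fs_y$.

Suppose that $V^y$ has no stable vector.
By (F1) and the same finiteness argument, some $y'\notin\fs_y$ with $\ip\theta{y'}\le0$ is covering for $L_y$ on $V^y$.
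Then $y''$ is covering and orthogonal to $\theta$.
But $\fs_{y''}$ contains both $\fs_y$ and $y'$, which contradicts the choice of $y$.
\end{proof}

The main estimate supplies $z$.
We state it for $G$, $V$ and $S$, and then apply it to $L_y$, $V^y$ and $S_y$.
Let $\fm$ be the space of Hermitian matrices in $\fg$ that are orthogonal to $\fs$.

\begin{prp}\label{prp:condition}
Suppose that $V$ contains a stable vector and that $b=\dim G/S$ is positive.
Then some $z\in V$ satisfies $\mu(z)=\theta$, $\nm z\le rA$, and
\[
\nm{Xz}\ge\frac{\gamma^2}{12\,b\,r^2A^2}\,\nm X\qquad\text{for all }X\in\fm.
\]
\end{prp}
\begin{proof}
Choose a basis $X_1,\dots,X_b$ of $\fg$ modulo the Lie algebra of $S$, and define
\[
J\colon V\to\Lambda^bV,\qquad J(v)=X_1v\wedge\dots\wedge X_bv.
\]
This map is equivariant, because the adjoint action has determinant one.
Its zero set $W$ consists of the vectors whose stabilizer has dimension greater than $\dim S$.
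We will find a solution of $\mu(z)=\theta$ that is not too close to $W$.

\emph{Step 1: a semi-invariant that vanishes to high order on $W$.}
Let $v$ be stable, so that $J(v)\ne0$, and put $M=brA/\gamma$, an integer.
Let $G\times\CC^*$ act on $V\oplus\Lambda^bV$, with $\CC^*$ scaling the second summand.
We claim that $(v,J(v))$ is semistable for the character $(g,t)\mapsto\theta(g)^Mt$.

Suppose that all weights of $(uv,uJ(v))$ are nonnegative on $(y,a)\in\ZZ^r\times\ZZ$, where $u\in K$.
Then $a\ge-\ip\eta y$ for some weight $\eta$ of $\Lambda^bV$.
This weight is orthogonal to $\fs$ and has norm at most $brA$.
By Lemma~\ref{lem:margin}(b),
\[
M\ip\theta y+a\ge(M\gamma-brA)\dist(y,\fs)=0,
\]
and the claim follows from (F1).

Hence, for some $n\ge1$, there is a polynomial $\Phi$ of $G$-weight $nM\theta$ that is homogeneous of degree $n$ in its second argument and has $\Phi(v,J(v))\ne0$.
The polynomial $F(x)=\Phi(x,J(x))$ is a nonzero semi-invariant of weight $nM\theta$.
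It vanishes to order at least $n$ at every point of $W$.
No bound on $n$ will be needed.

\emph{Step 2: a maximum of $F$ stays away from $W$.}
Let $z$ maximize $|F(x)|\exp(-nM\nm x^2/2)$ over $V$.
Differentiating the logarithm along $\exp(tX)z$, for Hermitian $X\in\fg$, gives $\tr(\theta X)=\ip z{Xz}$.
Thus $\mu(z)=\theta$, and
\[
\nm z^2\le\ip z{\zeta z}=\ip\theta\zeta\le rA^2.
\]
Put $\rho=1/(4MrA)$, and suppose that $w\in W$ lies at distance $\delta\le\rho$ from $z$.
Since $F(z)\ne0$, we have $\delta>0$.
Consider
\[
\varphi(\xi)=F\bigl(w+\xi(z-w)/\delta\bigr),\qquad \xi\in\CC,\quad|\xi|\le\rho.
\]
The argument of $F$ stays within $2\rho$ of $z$.
The maximality of $z$ therefore gives
\[
|\varphi(\xi)|\le|F(z)|\exp\bigl(2nM\rho(\nm z+\rho)\bigr)\le e^n|F(z)|.
\]
Since $\varphi$ vanishes to order at least $n$ at $0$, the Schwarz lemma yields
\[
|F(z)|=|\varphi(\delta)|\le(e\delta/\rho)^n|F(z)|.
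\]
It follows that $\dist(z,W)\ge\rho/3$.

\emph{Step 3: from distance to conditioning.}
Let $X\in\fm$ have norm one.
The group $K$ preserves $\fm$ and $W$, so after moving $X$ and $z$ together we may assume that $X$ is diagonal.
Let $\Omega$ be the set of weights with $|\ip\omega X|<\gamma$.
By Lemma~\ref{lem:cramer}(c), the span of $\Omega$ does not contain $X$, so it is a proper subspace of $\fs^\perp$.
Hence some $y\in\ZZ^r\setminus\fs$ is orthogonal to $\Omega$.

Let $w$ be the projection of $z$ onto the weight spaces indexed by $\Omega$.
It is fixed by $y$ and by $S$, so it lies in $W$.
Therefore
\[
\nm{Xz}\ge\gamma\nm{z-w}\ge\frac{\gamma\rho}3=\frac{\gamma^2}{12\,b\,r^2A^2}.\qedhere
\]
\end{proof}

Take $y$ from Lemma~\ref{lem:choose}, in the case $d\ge0$.
If $\fm_y=0$, then $\theta=0$, and $z=0$, $\sigma=1$ are accepted.
Otherwise apply Proposition~\ref{prp:condition} to $V^y$, and let $\sigma$ be half of the resulting lower bound.
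Moving $z$ by $\varepsilon\le1$ changes $\nm{Xz}$ by at most $rA\varepsilon\nm X$, and $\mu(z)$ by at most $3r^2A^2\varepsilon$.
Rounding $z$ to polynomially many bits therefore gives a vector that satisfies~\eqref{eq:accept}.
This proves parts (a) and (b) of Theorem~\ref{thm:main}.

\subsection{Stability is in NP and coNP}\label{sec:period}

From now on $d(G,V,\theta)=0$.
The verifier of Section~\ref{sec:degree} has confirmed this and has computed the span $\mathcal X$ of the smallest face containing $\theta$.
Fix a nonzero $F\in R_{n_0}$ with $n_0\ge1$.
Up to a scalar, factor it into pairwise non-proportional irreducible polynomials,
\[
F=f_1^{e_1}\cdots f_k^{e_k}.
\]
Since $G$ is connected, each $f_i$ is a semi-invariant, say of weight $\chi_i$.
Put $a_i=e_i/n_0>0$, so that $\theta=\sum_ia_i\chi_i$.
The verifier will compute the $a_i$ without seeing any of these polynomials.
The argument in the next lemma is familiar from the theory of prehomogeneous spaces~\cite{SK}.

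\begin{lem}\label{lem:factors}
\leavevmode
\begin{enumerate}
\item[(a)] The characters $\chi_1,\dots,\chi_k$ form a basis of $\mathcal X$.
\item[(b)] A nonzero semi-invariant whose weight is a rational combination of the $\chi_i$ is a scalar multiple of a monomial in the $f_i$.
\item[(c)] We have $h(n)=1$ if all $na_i$ are integers, and $h(n)=0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
If $f,f'\in R_n$ were linearly independent, so would be the $j+1$ monomials of degree $j$ in them.
Since $h$ is bounded, it follows that $h(n)\le1$ for all $n$.

An integer relation $\sum_ic_i\chi_i=0$ makes $F^j\prod_if_i^{c_i}$ a polynomial of the same weight as $F^j$, for large $j$.
The two are proportional, so all $c_i$ vanish.
Thus the $\chi_i$ are independent.

Let $f$ be as in (b).
A suitable positive power of $f$, multiplied by a suitable monomial in the $f_i$, has weight $jn_0\theta$ for some $j$.
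It is then proportional to $F^j$, and unique factorization proves (b).
Part (c) follows from (b) and the independence of the $\chi_i$.

Each $\chi_i$ lies in the smallest face containing $\theta$, because $a_i>0$.
Conversely, let $\chi\in\mathcal X$ be a character.
For suitable $j,l\ge1$ there are nonzero semi-invariants of weights $l(j\theta+\chi)$ and $l(j\theta-\chi)$.
By (b) their product is a monomial in the $f_i$, and hence so is each of them.
Therefore $\chi$ lies in the span of the $\chi_i$.
\end{proof}

In particular $k=\dim\mathcal X$ is known, and the semistable locus is $\{F\ne0\}$.
We describe the hypersurfaces $\{f_i=0\}$ by one-parameter subgroups.
Divisors swept out in a similar way appear in Belkale's construction of extremal rays~\cite{Belkale2}.

\begin{dfn}\label{dfn:div}
A vector $y\in\ZZ^r$ with $\ip\theta y<0$ is \emph{divisorial} if
\begin{enumerate}
\item for some $w\in V^y$, the map $\fg_{y<0}\to V_{y<0}$, $X\mapsto Xw$, is injective with one-dimensional cokernel; and
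\item the space $V_{y\le0}$ contains a semistable vector.
\end{enumerate}
The map in the first condition commutes with $y$.
We write $-c(y)<0$ for the weight of $y$ on its cokernel, and define a linear form on $\mathcal X$ by
\[
\nu_y(\chi)=-\ip\chi y/c(y).
\]
\end{dfn}

The remaining part of the certificate consists of $k$ tuples $(y_j,w_j,g_j,q_j)$.
Here $y_j\in\ZZ^r$ and $w_j\in V^{y_j}$ are integral, while $g_j\in G$ and $q_j\in V_{y_j\le0}$ have entries in $\QQ(i)$.
The verifier continues as follows.
\begin{enumerate}
\item[5.] For each $j$, check that $\ip\theta{y_j}<0$ and that $w_j$ satisfies the first condition of Definition~\ref{dfn:div}.
\item[6.] For each $j$, check that $\nm{\mu(g_jq_j)-\theta}<\gamma$.
\item[7.] Check that the forms $\nu_{y_1},\dots,\nu_{y_k}$ on $\mathcal X$ are pairwise distinct.
\item[8.] Output the least common denominator $p$ of $\nu_{y_1}(\theta),\dots,\nu_{y_k}(\theta)$, with $p=1$ if $k=0$.
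\end{enumerate}
These steps take polynomial time.
By Lemma~\ref{lem:margin}(a), steps 5 and 6 guarantee that each $y_j$ is divisorial.

\begin{lem}\label{lem:order}
If $y$ is divisorial, then $G\cdot V_{y\ge0}=\{f_i=0\}$ for some $i$, and $\nu_y(\chi_j)=\delta_{ij}$ for all $j$.
In particular, $\nu_y(\theta)=a_i$.
\end{lem}
\begin{proof}
Put $D=G\cdot V_{y\ge0}$ and $c=c(y)$.
Choose a vector $e$ of $y$-weight $-c$ that spans a complement of $\fg_{y<0}w$ in $V_{y<0}$.
The morphism
\[
\Psi\colon\fg_{y<0}\times V_{y\ge0}\times\CC\to V,\qquad\Psi(X,x,t)=\exp(X)(x+te),
\]
has invertible differential at $(0,w,0)$.
The image of $\{t=0\}$ is dense in $D$, because $\exp(\fg_{y<0})P_y$ is dense in $G$.
So $D$ is an irreducible hypersurface, and $\Psi$ is \'etale at the generic point of the divisor $\{t=0\}$, which dominates $D$.
Characters are trivial on unipotent elements.
Hence $\ord_Df_j$ is the least exponent of $t$ in $f_j(x+te)$.

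Expand this polynomial in $t$ and the weight coordinates of $x\in V_{y\ge0}$.
Consider a monomial that contains $t^l$ and whose $x$-variables have total $y$-weight $s\ge0$.
Homogeneity under $y$ gives $s-cl=\ip{\chi_j}y$.
Thus $l\ge\nu_y(\chi_j)$, with equality exactly when only coordinates of $V^y$ and $t$ occur.

Such a monomial does occur.
Indeed, restricting $x$ to $V^y$ turns $\Psi$ into a map to $V_{y\le0}$, again with invertible differential at $(0,w,0)$.
This map is dominant, and $f_j$ does not vanish identically on $V_{y\le0}$, since that space contains a semistable vector.
We conclude that
\[
\ord_Df_j=\nu_y(\chi_j)\qquad\text{for all }j.
\]
The left side is $1$ if $D=\{f_j=0\}$ and $0$ otherwise.
It is nonzero for some $j$, because $\nu_y(\theta)>0$.
\end{proof}

The $k$ distinct forms in step~7 are therefore precisely the basis dual to $\chi_1,\dots,\chi_k$.
The numbers in step~8 are $a_1,\dots,a_k$ in some order, and the output is correct by Lemma~\ref{lem:factors}(c).
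It remains to show that every factor can be certified in this way.

\begin{lem}\label{lem:walls}
For every $i$ there is a short divisorial $y$ with $G\cdot V_{y\ge0}=\{f_i=0\}$.
\end{lem}
\begin{proof}
Let $D=\{f_i=0\}$, and let $E$ be the union of the hypersurfaces $\{f_j=0\}$ with $j\ne i$.
Put $\theta_0=\sum_{j\ne i}\chi_j$ and $\theta'=\chi_i+l\theta_0$, for a large integer $l$.
By Lemma~\ref{lem:factors}, the unstable locus of $\theta_0$ is $E$, and that of $\theta'$ is $D\cup E$.

The function $M_{\theta_0}$ of (F4) is at most zero outside $E$, and it is bounded below by a positive constant on $E$.
Moreover $|M_{\theta'}-lM_{\theta_0}|\le\nm{\chi_i}$.
For large $l$ we therefore have
\begin{equation}\label{eq:separate}
M_{\theta'}\le\nm{\chi_i}\ \text{ outside }E,
\qquad
M_{\theta'}>\nm{\chi_i}\ \text{ on }E.
\end{equation}

Apply (F4) to $\theta'$.
The strata are irreducible and $D$ is a component of the unstable locus, so some stratum $G\cdot Y$ has closure $D$.
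Here $Y$ is open in some $V_{y\ge0}$, and thus $D=G\cdot V_{y\ge0}$.
Being locally closed, the stratum is open in $D$.
It is not contained in $E$, so by~\eqref{eq:separate} it is disjoint from $E$.

Choose $w\in Y\cap V^y$.
Since $G\times_{P_y}Y\to G\cdot Y$ is an isomorphism, $D$ is smooth at $w$, the map $X\mapsto Xw$ is injective on $\fg_{y<0}$, and
\[
T_wD=\fg_{y<0}w\oplus V_{y\ge0}.
\]
This space has codimension one in $V$, which gives the first condition of Definition~\ref{dfn:div}.

Next take $e\in V_{y<0}$ outside $T_wD$.
The line $w+\CC e$ lies in $V_{y\le0}$.
It is not contained in $D$, because it is not tangent to $D$ at $w$, and it is not contained in $E$, because $w\notin E$.
A general point of the line therefore has $F\ne0$, which gives the second condition.

The computation in Lemma~\ref{lem:order} used only these two conditions to show that $\ord_Df_j=\nu_y(\chi_j)$.
Hence $\nu_y(\theta)=a_i>0$, so $\ip\theta y<0$ and $y$ is divisorial.
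Both this property and the set $G\cdot V_{y\ge0}$ depend only on the signs of $y$ on the weights, the roots and $\theta$.
By Lemma~\ref{lem:cramer}(b) we may take $y$ short.
\end{proof}

Finally, we complete each such $y$ to a short tuple $(y,w,g,q)$.
The condition on $w$ is the nonvanishing of a minor of degree at most $N$, so we can choose $w$ with coordinates in $\{0,\dots,N\}$.
The set $G\cdot V_{y\le0}=K\cdot V_{y\le0}$ is closed and contains a semistable vector.
By (F2) there are $u\in K$ and $q_0\in V_{y\le0}$ with $\mu(uq_0)=\theta$, and as before $\nm{q_0}^2\le\ip\theta\zeta$.
Near $(u,q_0)$, the map $(g,q)\mapsto\mu(gq)$ has a Lipschitz constant whose logarithm is polynomial in the input size.
Rounding $u$ and $q_0$ to polynomially many bits therefore gives a pair that passes step~6.

By Lemma~\ref{lem:order}, the tuples obtained for $i=1,\dots,k$ also pass step~7.
This proves part (c) and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:kron}.

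\end{document}
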